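\documentclass[amsmath,amssymb,aps]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\id}{\mathbf{1}}

\begin{document}
\title{Modified Newtonian Dynamics as the Ground State of Causal Induced Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modified Newtonian dynamics (MOND) is derived from an induced gravity model with a positive definite two-derivative kinetic term and a positive potential. All characteristics lie on the light cone and the dominant energy condition holds. The action contains no constraint and no reference to the source. Eliminating the heavy scalar fields gives the MOND kinetic term exactly, in any spacetime. In the Newtonian limit the MOND field is then the unique ground state for every mass distribution, and we bound the error made when the heavy fields have finite mass. The vacuum carries spatial gradients, and a scaling argument excludes models of this type with a constant vacuum. The model does not account for galactic lensing or for solar system tests.
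\end{abstract}

\maketitle

\section{INTRODUCTION}

The rotation curves of spiral galaxies stay flat far outside their luminous parts, and the asymptotic speed follows the Tully-Fisher law $v^4\propto M$ \cite{tf}. Milgrom explained both facts by modifying the Newtonian law below a critical acceleration $g_0\sim10^{-8}$ cm/s$^2$ \cite{milgrom}. The present state of this proposal, MOND, is reviewed in Ref. \cite{white}.

Kao \cite{kao} suggested that MOND follows from induced gravity, in which the gravitational constant is set by a scalar field with an ordinary kinetic term and a potential. His construction imposes a constraint by hand and reconstructs the potential from the field of one given spherical mass. Solutions were obtained approximately, in two ranges of the radius, and their stability was not examined.

Other scalar models meet a long-standing difficulty. The aquadratic theory \cite{bm} gives MOND for every source, but its scalar waves are faster than light. This need not be inconsistent \cite{bef}, but it is regarded as an obstacle to a conventional high-energy completion \cite{hls}. Phase coupling gravitation \cite{pcg} restores the light cone, but needs a negative sextic potential and is unstable \cite{bef}. More generally, a stable sigma model with one light field gives, on spacelike backgrounds, a kinetic nonlinearity whose sign is opposite to the one MOND needs \cite{amn}. Stable symmetron fields can imitate MOND in disk galaxies \cite{symmetron}, but do not give its law for all sources.

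Theories with a preferred frame \cite{teves,aest,khronon} agree much better with observation. They rely on a constrained vector field or on non-quadratic kinetic terms, and their Hamiltonians are not bounded below \cite{bef,aeststab,khronon}. In the more recent ones this affects only very long wavelengths.

We will show that MOND follows from an induced gravity model with none of these features. One action serves for all sources, with or without symmetry, and any smooth monotonic interpolating function can be reproduced up to an arbitrarily large acceleration. To our knowledge this is the first derivation of the MOND field equation from a two-derivative action that has only luminal characteristics and obeys the dominant energy condition.

Several ingredients are borrowed. The description of MOND by a polarization field is due to Blanchet \cite{blanchet}. Three scalars with spatial gradients form a relativistic solid \cite{solid}, and Verlinde has related MOND to an elastic dark energy by other arguments \cite{verlinde}. Bekenstein used a preferred frame to slow down the scalar waves \cite{teves}. Nonlinear kinetic terms were obtained from heavy fields in Refs. \cite{pcg,gelaton,amn}. The new step is a coupling through which a solid of finite stiffness removes the instability of phase coupling without being deformed.

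In section II we fix the class of force laws. In section III we construct the functions that enter the action and prove two inequalities. Section IV contains the obstruction for a constant vacuum, the model, and the main theorems. A toy model is solved in section V, and the limitations are discussed in section VI.

\section{MOND}

All accelerations will be written in units of $g_0$. For a spherical source with enclosed mass $M(r)$, the field strength $g$ of MOND is given by
\begin{equation}\label{mond}
g\,\mu(g)=g_N\equiv\frac{G_NM(r)}{r^2}.
\end{equation}
We call $\mu$ \emph{admissible} if it is smooth on $[0,\infty)$, with $\mu(0)=0$, $\mu'(0)=1$, $\mu'\ge0$, $\mu\le1$, and
\begin{equation}\label{adm}
\sup_g g^3\mu'(g)<\infty,\qquad \int_0^\infty g^2\mu'(g)\,dg<\infty .
\end{equation}
Examples are $\tanh g$ and $1-e^{-g}$.

The conditions (\ref{adm}) concern only large accelerations. If they fail, choose any $g_m\ge1$ and multiply $\mu'$ by a smooth cutoff with values in $[0,1]$, equal to $1$ below $g_m$ and to $0$ above $2g_m$. The resulting function is admissible and equals $\mu$ on $[0,g_m]$. Neither $\mu$ nor $\mu'$ is increased. For the function used in Ref. \cite{kao},
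\begin{equation}\label{std}
\mu(g)=\frac{g}{\sqrt{1+g^2}},
\end{equation}
the change in $\mu$ above $g_m$ is less than $1/(2g_m^2)$.

\section{Effective Potential for the MOND Field}

Fix an admissible $\mu$. Choose $K>0$ and $\beta>0$ such that
\begin{equation}
b\equiv1-\beta\sup_g\,(g\mu)'>0,
\end{equation}
and put $\kappa=\beta K/(K+1)$. We split the field strength as $g=\beta g_N+t$ and define a function $w(t)$ parametrically:
\begin{equation}\label{tw}
t=g\,[1-\beta\mu(g)],\qquad w=\frac{\kappa\,\mu(g)}{1-\beta\mu(g)} .
\end{equation}
Since $dt/dg\ge b$ and $1-\beta\mu\ge b$, the function $w$ is smooth, bounded and nondecreasing on $[0,\infty)$. It vanishes only at $t=0$.

Eq. (\ref{tw}) gives $t^2dw=\kappa g^2d\mu$. Therefore
\begin{equation}\label{C}
C_1\equiv\sup_t t^3w'\le\frac{\kappa}{b}\sup_g g^3\mu',\qquad
C_2\equiv\int_0^\infty t^2w'\,dt=\kappa\int_0^\infty g^2\mu'\,dg
\end{equation}
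are finite, and so is $\Lambda\equiv\sup_t\,(tw)'$. We define
\begin{equation}\label{fU}
f(t)=\int_0^t\xi\,w(\xi)\,d\xi,\qquad
U(t)=f(t)-\frac12t^2w(t)=-\frac12\int_0^t\xi^2w'(\xi)\,d\xi ,
\end{equation}
and the critical stiffness
\begin{equation}
S_*=\max\left\{\tfrac32C_1,\;3C_2\right\}.
\end{equation}
Note that $U\ge-C_2/2$.

{\bf Lemma 1.} \emph{For $t>0$ and $\tau\ge0$,}
\begin{equation}\label{lem1}
\frac12w(t)\,\tau^2+U(t)\ \ge\ f(\tau)-\frac{S_*}{2}\Big(\frac{\tau}{t}-1\Big)^2,
\end{equation}
\emph{with equality at $\tau=t$.}

\emph{Proof.} Put $z=\tau/t$ and
\begin{equation}\label{Delta}
\Delta\equiv f(\tau)-\frac12w(t)\tau^2-U(t)
=\int_t^\tau[w(\xi)-w(t)]\,\xi\,d\xi
=\frac12\int_t^\tau w'(\xi)(\tau^2-\xi^2)\,d\xi .
\end{equation}
For $z\ge1/2$ we use $w'(\xi)\le C_1/\xi^3$ and find
\[
\Delta\le\frac{C_1}{2}\Big[\frac{z^2-1}{2}-\ln z\Big]
=\frac{C_1}{2}\int_1^z(v-1)\Big(1+\frac1v\Big)dv\le\frac{3C_1}{4}(z-1)^2 .
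\]
For $z<1/2$ and $\tau\le\xi\le t$ we have $\xi^2-\tau^2\le\xi^2(1-z^2)\le3\xi^2(1-z)^2$. Hence $\Delta\le\frac32C_2(z-1)^2$. $\square$

For a vector $p\in\mathbb R^3$ we now define
\begin{equation}\label{F}
F(|p|)=\min_{q\in\mathbb R^3}\Big[\frac K2|p-q|^2+f(|q|)\Big].
\end{equation}
The Hessian of $f(|q|)$ has the eigenvalues $w$ and $(tw)'$, taken at $t=|q|$, and both lie in $[0,\Lambda]$. The minimum is therefore attained at a unique point $q=\Pi(p)$, and for all $q$
\begin{equation}\label{two}
\frac K2|q-\Pi(p)|^2\ \le\ \frac K2|p-q|^2+f(|q|)-F(|p|)\ \le\ \frac{K+\Lambda}{2}|q-\Pi(p)|^2 .
\end{equation}

At the minimum $K(p-q)=w(t)q$, where $t=|\Pi(p)|$. Thus $\Pi(p)$ is parallel to $p$, $|p|=t(1+w/K)$, and
\begin{equation}
\nabla_pF=K[p-\Pi(p)]=m(|p|)\,p,\qquad m=\frac{Kw}{K+w}.
\end{equation}
The function $m$ is nondecreasing, and $0<m<K$ for $p\ne0$. In terms of the parameter $g$ of Eq. (\ref{tw}),
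\begin{equation}\label{param}
|p|=g-\kappa\,g\mu(g),\qquad m(|p|)\,|p|=\kappa\,g\mu(g).
\end{equation}

{\bf Lemma 2.} \emph{For all $p,p_0\in\mathbb R^3$ and $\delta>0$,}
\begin{gather}
F(|p|)-F(|p_0|)-m(|p_0|)\,p_0\cdot(p-p_0)\ \ge\ 2F\big(\tfrac12|p-p_0|\big),\label{lem2}\\
F(|p|)\ \ge\ \tfrac12m(\delta)\,(|p|^2-\delta^2).\label{growth}
\end{gather}

\emph{Proof.} We follow the usual proof of Clarkson's inequality. The function $y\mapsto F(\sqrt y)$ vanishes at $0$ and has the nondecreasing derivative $m/2$. It is therefore convex and superadditive. With $p_\pm=(p\pm p_0)/2$, the parallelogram law gives
\[
F(|p|)+F(|p_0|)\ge2F\Big(\sqrt{|p_+|^2+|p_-|^2}\Big)\ge2F(|p_+|)+2F(|p_-|).
\]
Convexity in $p$ gives $F(|p_+|)\ge F(|p_0|)+m(|p_0|)\,p_0\cdot p_-$, and Eq. (\ref{lem2}) follows. Eq. (\ref{growth}) follows from the monotonicity of $m$. $\square$

\section{Causal induced gravity and MOND}

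Consider finitely many scalar fields $\Phi^a$ with the action \cite{def}
\begin{equation}\label{action}
I=\int\frac{d^4x}{c}\sqrt{-\det g}\,\Big[\frac{c^4R}{16\pi G}-\frac{\cal L}{4\pi G}\Big]+I_M\big[e^{2\theta/c^2}g_{\mu\nu}\big],\qquad
{\cal L}=\frac12\gamma_{ab}(\Phi)\,\partial\Phi^a\!\cdot\partial\Phi^b+W(\Phi).
\end{equation}
The signature is $(-+++)$, $I_M$ is the matter action, and $\theta$ is a function of $\Phi$. Written with the metric that matter feels, the curvature term is multiplied by $\phi=e^{-2\theta/c^2}$. This is induced gravity with several scalars.

We call the model \emph{regular} if $\gamma_{ab}$ is positive definite and $W\ge0$. After diagonalizing $\gamma_{ab}$ at a point, the scalar stress tensor of a regular model is a sum of massless scalar stress tensors and a nonnegative vacuum energy. Each term obeys the dominant energy condition, and hence so does the sum.

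The Newtonian limit is the leading order in $1/c$ at fixed $\cal L$, $G$ and mass density $\rho$. Time derivatives drop out, and the scalar stress tensor is negligible against $\rho c^2$. One has $g_{00}=-1-2V_0/c^2$ with $\nabla^2V_0=4\pi G\rho$, and matter moves in the potential
\begin{equation}
V=V_0+\theta .
\end{equation}
In a region $\Omega$ the scalars extremize
\begin{equation}\label{E}
E[\Phi]=\int_\Omega\Big[\frac12\gamma_{ab}\nabla\Phi^a\!\cdot\nabla\Phi^b+W+4\pi G\rho\,\theta\Big]d^3x .
\end{equation}
A \emph{ground state} is a minimizer of $E$ with given boundary values. This standard limit is the only approximation made below. We do not estimate the post-Newtonian remainder.

\medskip
{\bf Obstruction for a constant vacuum:}

Suppose first that the boundary value is a constant $\Phi_\infty$ with $W(\Phi_\infty)=\theta(\Phi_\infty)=0$. Let $\Omega$ be all of space or a ball about the origin. Take one source $\rho\ge0$ of mass $M$ for which $E_1\equiv\inf E$ is finite. For $\lambda\ge1$, place the source $\rho_\lambda(x)=\rho(x/\lambda)/(2\lambda^2)$, of mass $\lambda M/2$, in $\lambda\Omega$.

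{\bf Theorem 1.} \emph{In any regular model, the mass-weighted mean of $\theta$ in a ground state of $\rho_\lambda$ obeys}
\begin{equation}\label{nogo}
-\langle\theta\rangle\le\frac{|E_1|}{2\pi GM}\qquad\text{for all }\lambda\ge1 .
\end{equation}

\emph{Proof.} We use Derrick's scaling \cite{derrick}. Let $E_\gamma$, $E_W$ and $E_\rho$ be the three terms of Eq. (\ref{E}) in the ground state $\Phi$. Their sum is at most $0$, the energy of the constant $\Phi_\infty$. Use $\Phi(\lambda x)$ as a trial field for $\rho$. Since $E_W\ge0$,
\[
E_1\le\frac{E_\gamma}{\lambda}+\frac{E_W}{\lambda^3}+\frac{2E_\rho}{\lambda}
\le\frac{E_\gamma+E_W+2E_\rho}{\lambda}\le\frac{E_\rho}{\lambda}=2\pi GM\langle\theta\rangle .\qquad\square
\]

Now let $\rho$ be spherical with radius $r_1$, and let $\Omega$ contain the ball of radius $2r_1$. In the shell $\lambda r_1<r<2\lambda r_1$ one has $g_N=O(1/\lambda)$. For large $\lambda$, Eq. (\ref{mond}) then requires $\theta$ to rise across the shell by $[1+o(1)]\sqrt{\lambda G_NM/2}\,\ln2$. If the scalar force is nowhere repulsive, $-\langle\theta\rangle$ is at least this large, contrary to Eq. (\ref{nogo}).

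Hence the ground states of a regular model with such a vacuum and an attractive scalar force cannot obey MOND for all sources. The number of fields and the form of the couplings do not matter.

\medskip
{\bf The model:}

We therefore give the vacuum spatial gradients. Take thirteen scalars: $\theta$, two triplets $X^I$ and $P_I$, and a symmetric $3\times3$ matrix $\chi$. The indices $I,J$ are internal. Define
\begin{equation}
\sigma=\id+e^{\chi},\qquad B^{IJ}=\partial X^I\!\cdot\partial X^J,\qquad
Q_\mu=P_I(\sigma^{-1})_{IJ}\,\partial_\mu X^J .
\end{equation}
The map $\chi\mapsto\sigma$ is one-to-one onto the symmetric matrices $\sigma>\id$. The model is the action (\ref{action}) with $G=\kappa G_N$ and
\begin{equation}\label{model}
\boxed{\;{\cal L}=\frac K2(\partial\theta-Q)^2+\frac12w(|P|)\,Q^2+U(|P|)
+\frac S2\tr\big(\sigma^{-1}B+\sigma+B\big)+\frac{\ell^2}{2}\big[(\partial P)^2+\tr(\partial\chi)^2\big]\;}
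\end{equation}
where $S>S_*$ is a constant and $\ell$ is a length. The masses of $P$ and $\chi$ are proportional to $1/\ell$. At $\ell=0$ these fields are auxiliary.

For $\ell>0$ the model is regular. Its kinetic form is a sum of nonnegative terms, and vanishes only if $dP=d\chi=dX=d\theta=0$. Its potential is $W=U+\frac S2\tr\sigma\ge(3S-C_2)/2>0$.

In harmonic coordinates the equations for $\Psi=(g_{\mu\nu},\Phi^a)$ read $g^{\mu\nu}\partial_\mu\partial_\nu\Psi=N(\Psi,\partial\Psi)$, plus matter sources that contain no derivatives of $\Phi$. All characteristics thus lie on the light cone, which the two conformally related metrics share.

Without matter, such a system has a unique local solution for data in $H^3\times H^2$ \cite{hkm}. The only coefficients in Eq. (\ref{model}) that are not smooth are $w(|P|)P_IP_J$ and $U(|P|)$, which are cubic at $P=0$ and of class $C^{2,1}$. So $N$ is a quadratic polynomial in $\partial\Psi$ with $C^{1,1}$ coefficients. On bounded sets of $H^3\times H^2$ it is bounded in $H^2$ and Lipschitz from $H^1\times L^2$ to $L^2$. These are the two estimates on $N$ that the existence proof uses.

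\medskip
{\bf Physical interpretation of the fields:}

The $X^I$ label the elements of a solid of stiffness $S$, $\sigma$ records its compression, and $P$ is its polarization. By Eq. (\ref{Delta}), $\frac12w(t)\tau^2+U(t)$ reproduces $f(\tau)$ at its \emph{maximum} over $t$. This is the instability of phase coupling, where $w\propto t$ and $U\propto-t^3$. In Eq. (\ref{model}), however, $\tau=|Q|$ can differ from $t=|P|$ only at a cost in elastic energy. Lemma 1 says that the cost exceeds the gain when $S>S_*$.

To make this precise, let $p\in\mathbb R^3$, let $A$ be any $3\times3$ matrix, and write $|A|^2=\tr AA^T$. Put $Y=\sigma^{-1}A$, $q=Y^TP$, and
\begin{equation}
e=\frac K2|p-q|^2+\frac12w(|P|)|q|^2+U(|P|)+\frac S2\big[\tr(\sigma^{-1}AA^T)+\tr\sigma+|A|^2\big].
\end{equation}

{\bf Lemma 3.} \emph{For every orthogonal matrix $O$,}
\begin{equation}\label{key}
e\ \ge\ F(|p|)+S\tr(O^TA)+\frac S2|A|^2+\frac K2|q-\Pi(p)|^2+\frac{S-S_*}{2}|Y-O|^2 .
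\end{equation}
\emph{Equality holds if $Y=O$ and $q=\Pi(p)$.}

\emph{Proof.} Expanding the square and using $\sigma>\id$, one finds
\[
\tr(\sigma^{-1}AA^T)+\tr\sigma-2\tr(O^TA)=\tr\big[(Y-O)^T\sigma(Y-O)\big]\ge|Y-O|^2 .
\]
Since $|O^TP|=|P|$, we have $\big||q|-|P|\big|\le|Y-O|\,|P|$. For $P\ne0$, Lemma 1 then gives
\[
\frac12w(|P|)|q|^2+U(|P|)\ge f(|q|)-\frac{S_*}{2}|Y-O|^2 .
\]
This also holds for $P=0$, where $q=0$. Add the two estimates, the first with weight $S/2$, and apply the lower bound in Eq. (\ref{two}). Every step is an equality when $Y=O$ and $q=\Pi(p)$. $\square$

\medskip
{\bf Elimination of the heavy fields:}

Where $B$ is positive definite, let $u^\mu$ be the unit timelike vector orthogonal to the three $\partial X^I$. It is the four-velocity of the solid. Put $|D\theta|^2=(g^{\mu\nu}+u^\mu u^\nu)\partial_\mu\theta\,\partial_\nu\theta$.

{\bf Theorem 2.} \emph{Let $\ell=0$. For any metric and any $\theta$ and $X$ with $B>\id$, the Lagrangian (\ref{model}) has a unique minimizer $(P,\chi)$ at each point, and its minimum is}
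\begin{equation}\label{Leff}
{\cal L}_{\rm eff}=-\frac K2(u\cdot\partial\theta)^2+F(|D\theta|)+S\tr\Big(\sqrt B+\frac12B\Big).
\end{equation}
\emph{Every solution with $B>\id$ of the theory defined by ${\cal L}_{\rm eff}$ gives a solution of the model.}

\emph{Proof.} Choose an orthonormal triad $n_i$ orthogonal to $u$, and put $A_{Ii}=n_i\cdot\partial X^I$ and $p_i=n_i\cdot\partial\theta$. Then $B=AA^T$, $u\cdot Q=0$, and $Q$ has the spatial components $q$. Hence ${\cal L}=-\frac K2(u\cdot\partial\theta)^2+e$.

Apply Lemma 3 with $O=B^{-1/2}A$, for which $\tr(O^TA)=\tr\sqrt B$. It gives ${\cal L}\ge{\cal L}_{\rm eff}$, with equality if and only if $Y=O$ and $q=\Pi(p)$. This means $\sigma=\sqrt B$, which is allowed because $B>\id$, and $P=O\,\Pi(p)$.

At this point the nonnegative function ${\cal L}-{\cal L}_{\rm eff}$ vanishes. So do its first derivatives with respect to $P$, $\chi$, $g^{\mu\nu}$, $\partial\theta$ and $\partial X$. The equations of $P$ and $\chi$ are therefore satisfied, and the remaining equations of the two theories coincide. $\square$

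No weak-field expansion was used in Theorem 2. In the Newtonian limit of Eq. (\ref{Leff}) the solid decouples from $\theta$. Its equation is solved by $X^I=s\,x^I$ for any constant $s>1$, and
\begin{equation}\label{aqual}
\nabla^2V_0=4\pi G\rho,\qquad \nabla\cdot\big[m(|\nabla\theta|)\nabla\theta\big]=4\pi G\rho,\qquad V=V_0+\theta .
\end{equation}
These are the two-potential field equations of MOND, in the form also found in Ref. \cite{teves}. For small gradients $m\simeq\kappa|\nabla\theta|$, so that $\nabla\cdot(|\nabla\theta|\nabla\theta)=4\pi G_N\rho$.

For a spherical source the Gauss law gives $V_0'=m\theta'=\kappa g_N$. By Eq. (\ref{param}), the parameter $g$ that belongs to $|p|=\theta'$ obeys $g\mu(g)=g_N$, and $V'=V_0'+\theta'=g$. The force law (\ref{mond}) thus holds exactly, for every mass profile, both inside and outside the matter.

The value of $s$ does not enter Eq. (\ref{aqual}). In a flat Friedmann universe $X^I$ is proportional to the comoving coordinates, and $s$ is inversely proportional to the scale factor. If $s>1$ today, it was so throughout the past expansion, and no epoch has to be singled out.

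One can also see why the usual superluminality is absent. With the solid held fixed, ripples of $\theta$ have the squared speeds $c^2F''/K$ along $\nabla\theta$ and $c^2m/K$ across it. Their ratio tends to $2$ at small acceleration, as in the aquadratic theory. Both are below $c^2$, because $m<K$ and $F''=Kf''/(K+f'')<K$.

\medskip
{\bf Ground state and stability:}

Let $\Omega$ be a bounded Lipschitz domain, $\rho\in L^2(\Omega)$ and $s>1$. On $\partial\Omega$ we impose $X=sx$ and $\theta=\theta_b$. Here $\theta_b\in H^1(\Omega)$ is arbitrary, so that an external field is allowed. For $\ell>0$ we also impose $\sigma=s\id$ and $P=P_b$, with any fixed $P_b\in H^1(\Omega)$. All fields are taken in $H^1$, except that $P$ and $\chi$ need only be measurable when $\ell=0$.

The functional $J[\theta]=\int_\Omega[F(|\nabla\theta|)+4\pi G\rho\theta]\,d^3x$ is strictly convex and coercive by Lemma 2, and $F\le K|p|^2/2$. It has a unique minimizer $\theta_M$, which is the weak solution of the MOND equation in (\ref{aqual}). Define
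\begin{gather}
P_M=\Pi(\nabla\theta_M),\qquad E_M=J[\theta_M]+S\big(3s+\tfrac32s^2\big)|\Omega|,\\
{\cal D}[\Phi]=\int_\Omega\Big[2F\big(\tfrac12|\nabla\theta-\nabla\theta_M|\big)+\frac S2|\nabla X-s\id|^2
+\frac{\ell^2}{2}\big(|\nabla P|^2+|\nabla\chi|^2\big)\Big]d^3x,\\
\varepsilon(\ell)=\inf_{\tilde P\in P_b+H^1_0}\ \frac12\int_\Omega\big[(K+\Lambda)|\tilde P-P_M|^2+\ell^2|\nabla\tilde P|^2\big]d^3x .
\end{gather}
The quantity $\cal D$ measures the distance from the MOND field with an undeformed solid.

{\bf Theorem 3.} \emph{Every configuration obeys}
\begin{equation}\label{main}
E[\Phi]\ \ge\ E_M+{\cal D}[\Phi].
\end{equation}
\emph{(i) For $\ell=0$ the unique ground state is $\theta=\theta_M$, $X=sx$, $\sigma=s\id$, $P=P_M$.}

\emph{(ii) For $\ell>0$ ground states exist, and each obeys ${\cal D}\le\varepsilon(\ell)$. As $\ell\to0$, $\varepsilon(\ell)\to0$ and $\nabla\theta\to\nabla\theta_M$ in $L^2$. If $P_M\in H^1$ and $P_b=P_M$, then $\varepsilon(\ell)\le\frac12\ell^2\int_\Omega|\nabla P_M|^2d^3x$.}

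\emph{(iii) Let $\ell>0$ and let the scalars evolve in flat spacetime, with $\rho$ and the boundary values fixed. A solution whose conserved energy exceeds that of the ground state by $\eta$ obeys ${\cal D}\le\varepsilon(\ell)+\eta$ for as long as it exists. Here $\eta$ need not be small.}

\emph{Proof.} Apply Lemma 3 with $p=\nabla\theta$, $A=\nabla X$ and $O=\id$. The boundary condition gives $\int_\Omega A\,d^3x=s|\Omega|\id$, and hence
\[
\int_\Omega\Big[\tr A+\frac12|A|^2\Big]d^3x=\big(3s+\tfrac32s^2\big)|\Omega|+\frac12\int_\Omega|A-s\id|^2d^3x .
\]
Eq. (\ref{lem2}) with $p_0=\nabla\theta_M$, together with the weak form of Eq. (\ref{aqual}), gives
\[
J[\theta]\ge J[\theta_M]+\int_\Omega2F\big(\tfrac12|\nabla\theta-\nabla\theta_M|\big)\,d^3x .
\]
Adding these, we obtain
\begin{equation}\label{full}
E\ge E_M+{\cal D}+\int_\Omega\Big[\frac K2|q-\Pi(\nabla\theta)|^2+\frac{S-S_*}{2}|Y-\id|^2\Big]d^3x ,
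\end{equation}
which contains Eq. (\ref{main}).

(i) The stated configuration has $E=E_M$ by the equality case of Lemma 3. Conversely, $E=E_M$ in Eq. (\ref{full}) forces $\theta=\theta_M$, $X=sx$, $Y=\id$ and $q=P_M$. Hence $\sigma=s\id$ and $P=P_M$.

(ii) Take the trial configuration $\theta=\theta_M$, $X=sx$, $\sigma=s\id$, $P=\tilde P$. It has $q=\tilde P$, so that $\frac12w|q|^2+U=f(|\tilde P|)$. The upper bound in Eq. (\ref{two}) then gives $\inf E\le E_M+\varepsilon(\ell)$.

By Eqs. (\ref{main}) and (\ref{growth}) and the Poincar\'e inequality, a minimizing sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. The static Lagrangian is continuous, nonnegative and convex in $\nabla\Phi$, so its integral is lower semicontinuous under this convergence \cite{dacorogna}. The source term is continuous. The limit is therefore a ground state. For any ground state, Eq. (\ref{main}) gives ${\cal D}\le\varepsilon(\ell)$.

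Since $|P_M|\le|\nabla\theta_M|$, we have $P_M\in L^2$. The set $P_b+H^1_0$ is dense in $L^2$, so $\varepsilon(\ell)\to0$. By Eq. (\ref{growth}), for every $\delta>0$,
\begin{equation}
\int_\Omega|\nabla\theta-\nabla\theta_M|^2d^3x\le4\delta^2|\Omega|+\frac{4\,\varepsilon(\ell)}{m(\delta)} .
\end{equation}
Let $\ell\to0$ and then $\delta\to0$. The last claim in (ii) follows by taking $\tilde P=P_M$.

(iii) The conserved energy is $E+\frac12\int_\Omega\gamma_{ab}\,\partial_0\Phi^a\partial_0\Phi^b\,d^3x$, and the second term is nonnegative. Thus $E\le E_M+\varepsilon(\ell)+\eta$ at all times, and Eq. (\ref{main}) applies. $\square$

\section{An Exactly Solvable Toy Model}

\subsection{coupling functions}

At $P=0$ the field $\theta$ is a Brans-Dicke scalar with $2\omega+3=K$. We take $K=3$, which is the value $\omega=0$ of the toy model in Ref. \cite{kao}. We use the same force law (\ref{std}), cut off above $g_m$ as in section II.

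For this function $g^3\mu'\le1$, and $(g\mu)'$ has its maximum $4\sqrt2/(3\sqrt3)<1.1$ at $g^2=2$. We may take $\beta=1/2$, so that $\kappa=3/8$ and $b>0.45$. For $g\le g_m$, Eqs. (\ref{tw}) and (\ref{fU}) give
\begin{equation}
|P|=g\Big(1-\frac{\mu}{2}\Big),\qquad w=\frac{3\mu}{8-4\mu},\qquad U=\frac{3}{16}\,(\mu-\arsinh g).
\end{equation}
Eq. (\ref{C}) gives $\frac32C_1\le\frac54$ and $C_2\le\frac38\arsinh(2g_m)$. Theorems 2 and 3 therefore apply whenever
\begin{equation}
S>\frac98\arsinh(2g_m).
\end{equation}
The required stiffness grows only logarithmically with the cutoff. For example, $S=33$ gives the law (\ref{std}) exactly for all $g\le10^{12}$.

\subsection{exterior and large $r$ region}

Outside a spherical mass $M$, write $r$ in units of $\sqrt{G_NM/g_0}$, so that $g_N=1/r^2$. Wherever $g\le g_m$, the ground state at $\ell=0$ is
\begin{equation}
g=\frac{\sqrt{1+\sqrt{1+4r^4}}}{\sqrt2\,r^2},\qquad \theta'=g-\frac{3}{8r^2},\qquad
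P_I=\Big(g-\frac{1}{2r^2}\Big)\frac{x^I}{r},\qquad X^I=s\,x^I,\qquad \sigma=s\id .
\end{equation}
This is the field strength that Ref. \cite{kao} set out to derive. It now holds through the whole transition region and for every $M$. At large $r$ one has $g\simeq1/r$ and $V\simeq\ln r$, which in physical units is $v^4=G_NMg_0$.

If the density is smooth and positive at the center, then $|\nabla P_M|=O(r^{-1/2})$ there, and $P_M\in H^1$ in any ball. With $P_b=P_M$, Theorem 3 gives ${\cal D}=O(\ell^2)$ for the fully dynamical model.

\section{conclusion}

A single induced gravity action with positive kinetic terms and a positive potential yields the field equations of MOND for all sources. The reduction is exact when the heavy fields are auxiliary. When they are dynamical, the theory has only luminal characteristics, and its Newtonian ground states converge to the MOND field as $\ell\to0$. Superluminal waves and unbounded energies are therefore not forced by the MOND law. By Theorem 1, a regular model cannot achieve this in a constant vacuum.

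The model is not a complete alternative to dark matter, and the theories of Refs. \cite{aest,khronon} remain ahead of it observationally. There are three main limitations.

First, matter is coupled conformally, as in Ref. \cite{kao}. The field $\theta$ does not bend light, and the observed galactic lensing is not reproduced \cite{bs}.

Second, the solid has the energy density $S(3s+\frac32s^2)g_0^2/(4\pi G)$. Since $g_0\approx cH_0/6$, this is comparable with the critical density when $S$ is of order ten and $s$ is near one. At large acceleration, however, the scalar force is a fraction $1/m>1/w$ of the metric force, and the Cassini measurement \cite{cassini} limits this fraction to about $10^{-5}$. The toy model violates this limit. Because $C_2\ge t^2[w(\infty)-w(t)]$ for every $t$, meeting it within our construction would make the solid far denser than the universe.

Third, the stability theorem holds the source and the metric fixed. We have not studied cosmological perturbations or quantum corrections, and the function $w$ is obtained from $\mu$ and not from a symmetry. It remains open whether Lemma 3 can be combined with the mixing between scalar and metric that gives the correct lensing in Ref. \cite{aest}.

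\end{document}
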